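\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Per}{\mathcal{P}}

\begin{document}

\title[The Ising model in a field decaying like $1/|x|$]
{Uniqueness and the Critical Amplitude for the Nearest Neighbor Ising Model in a Field Decaying Like $1/|x|$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider the nearest neighbor Ising model on $\Z^d$, $d\ge2$, in the external field $s\|x\|^{-\alpha}$, $s>0$.
Bissacot, Cassandro, Cioletti and Presutti proved that at low temperatures the Gibbs measure is unique if $\alpha<1$,
and is not unique if $\alpha>1$, or if $\alpha=1$ and $s$ is small. They left open the rest of the case $\alpha=1$,
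where uniqueness was not known no matter how large $s$ is.
We show that for $\alpha=1$ and every $\beta>\beta_c$ there is a finite, positive critical amplitude $s_c(\beta)$,
with non-uniqueness below it and uniqueness above it, and we identify $s_c(\beta)$ through a weighted isoperimetric
problem for the surface tension. This follows from a criterion which applies to all radially nonincreasing fields.
We also determine exactly which amplitudes give uniqueness at all temperatures.
For $d=2$ and the $\ell^1$-norm, $s_c(\beta)$ is given by an explicit equation, and uniqueness holds at all temperatures
if and only if $s\ge1/\log2$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $d\ge2$, $\beta>0$ and $h:\Z^d\to\R$, and let $\Lambda_N=\{-N,\ldots,N\}^d$.
For $\omega\in\{-1,1\}^{\Z^d}$, the Ising measure in $\Lambda_N$ with field $h$ and boundary condition $\omega$ is the
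probability measure on the configurations $\sigma$ agreeing with $\omega$ off $\Lambda_N$ which is given by
$$
\mu^\omega_{N,h}(\sigma)\propto\exp\Big(\beta\sum_{x\sim y}\sigma_x\sigma_y+\beta\sum_{x\in\Lambda_N}h(x)\sigma_x\Big),
$$
where the first sum is over the nearest neighbor edges meeting $\Lambda_N$.
For $\omega\equiv\pm1$, these measures converge as $N\to\infty$ to Gibbs measures $\mu^\pm_h$, and every Gibbs measure
lies between $\mu_h^-$ and $\mu_h^+$ in the stochastic order. See \cite{FV}.

There is \emph{uniqueness} if $\mu^+_h=\mu^-_h$, and there is a \emph{phase transition} otherwise.
Let $m^*=m^*(\beta)$ be the expectation of $\sigma_0$ under $\mu_0^+$, and let $\beta_c$ be the critical inverse temperature.
For $\beta\le\beta_c$ one has $m^*=0$ \cite{Y, ADS}, and then there is uniqueness for every $h\ge0$
(see Proposition \ref{field}). Unless otherwise stated, we assume that $\beta>\beta_c$.

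Fix a norm $\|\cdot\|$ on $\R^d$ which depends only on $|x_1|,\ldots,|x_d|$.
A field which vanishes at infinity does not change the pressure, but it can change the number of Gibbs measures.
Bissacot, Cassandro, Cioletti and Presutti \cite{BCCP} studied the field $s\|x\|^{-\alpha}$, with $s>0$ and the $\ell^1$-norm.
They proved that for large $\beta$ there is a phase transition if $\alpha>1$ and uniqueness if $\alpha<1$.
Cioletti and Vila \cite{CV} extended the uniqueness for $\alpha<1$ to all $\beta$.
When $\alpha=1$, the energy which a droplet of radius $R$ gains from the field and the cost of its boundary are both of order $R^{d-1}$.
For this exponent it was shown in \cite{BCCP} that there is a phase transition if $s$ is small and $\beta$ is large.
In their concluding section, the authors point out that their proof of uniqueness fails for $\alpha=1$ however large $s$ is,
and they suggest that a different approach, perhaps related to the Wulff shape problem, is required.
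For long range interactions, phase transitions in decaying fields were obtained at low temperatures in \cite{BEEKR, ABEH};
at the borderline exponent these results also require a small amplitude.

In this paper we find the threshold for $\alpha=1$, in every dimension and for every $\beta>\beta_c$.
It is expressed through the surface tension. For a unit vector $n$, let
$$
\tau(n)=-\lim_{L\to\infty}L^{1-d}\log\frac{Z_L^{n}}{Z_L^+},
$$
where $Z^n_L$ and $Z_L^+$ are the zero-field partition functions, with the boundary conditions $\operatorname{sign}(x\cdot n)$
and $+1$ respectively, in a cube of side $L$ which is centered at 0 and has a face orthogonal to $n$.
The homogeneous extension of $\tau$ is a norm on $\R^d$ with the symmetries of the lattice \cite{LP, MMR}.
For a bounded set $E\subset\R^d$ of finite perimeter, with reduced boundary $\partial^*E$ and outer normal $n$, let
$$
\Per(E)=\int_{\partial^*E}\tau(n)\,d\mathcal{H}^{d-1}.
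$$
Let $|E|$ denote Lebesgue measure. In this section, suprema and infima over $E$ refer to such sets with $|E|>0$.

We begin with a general criterion.
Call a field $h$ \emph{monotone} if $h(x)\ge h(y)\ge0$ whenever $|x_i|\le|y_i|$ for all $i$, and call it
\emph{admissible} if in addition $\sup_x\|x\|h(x)<\infty$.
We extend fields and spin configurations to $\R^d$ by making them constant on the cubes $x+[-\frac12,\frac12)^d$, $x\in\Z^d$.
Define
$$
\Theta(h)=\lim_{v\to\infty}\ \sup_{|E|\ge v}\ \frac{2\beta m^*\int_Eh(x)dx}{\Per(E)}.
$$

\begin{theorem}\label{criterion}
Let $h$ be admissible.

\noindent i. If $\Theta(h)<1$, then there is a phase transition. Moreover,
\begin{equation}\label{minusphase}
\lim_{N\to\infty}\frac1{(2N+1)^d}\sum_{x\in\Lambda_N}\sigma_x=-m^*,\ \ \mu_h^-\text{-a.s.}
\end{equation}

\noindent ii. If $\Theta(h)>1$, then there is uniqueness.
\end{theorem}

\noindent{\bf Remark.} The theorem also holds for every field $h(x)=\varphi(\|x\|)$ with $\varphi\ge0$ nonincreasing,
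with no assumption on the rate of decay. See the end of section 3.
\medskip

For $s>0$, let $H_s(x)=s/\|x\|$ for $x\ne0$, and let $H_s(0)=\max_{x\ne0}H_s(x)$. Define
\begin{equation}\label{sc}
s_c=s_c(\beta)=\frac1{2\beta m^*}\ \inf_E\ \frac{\Per(E)}{\int_E\|x\|^{-1}dx}.
\end{equation}
From Theorem \ref{criterion} we will deduce that $s_c$ is the critical amplitude for the fields $H_s$.
In fact, only the behavior of the field at infinity matters.

\begin{theorem}\label{amplitude}
One has $0<s_c<\infty$. Let $h:\Z^d\to\R$.

\noindent i. If $\limsup_{x\to\infty}\|x\|\,|h(x)|<s_c$, then there is a phase transition.

\noindent ii. If $\liminf_{x\to\infty}\|x\|\,h(x)>s_c$, then there is uniqueness.

\noindent iii. Among the positive fields satisfying $\lim_{x\to\infty}\|x\|\,h(x)=s_c$, there are fields with a phase transition
and fields with uniqueness.
\end{theorem}

\noindent{\bf Remark 1.} By part (iii), parts (i) and (ii) cannot be improved in terms of the limit of $\|x\|h(x)$.
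We do not decide which alternative holds for the particular field $H_{s_c}$.
\medskip

\noindent{\bf Remark 2.} Part (i) also extends the result of \cite{BCCP} for $\alpha>1$ to all $\beta>\beta_c$, and
part (ii) contains the known result for $\alpha<1$.
\medskip

The question in \cite{BCCP} concerns a fixed amplitude and large $\beta$. In this form it has a complete answer,
which includes the borderline amplitude. Let
\begin{equation}\label{sinfty}
s_\infty=\inf_E\ \frac{\int_{\partial^*E}\|n\|_1\,d\mathcal{H}^{d-1}}{\int_E\|x\|^{-1}dx}.
\end{equation}

\begin{theorem}\label{alltemp}
Consider the field $H_s$.

\noindent i. If $s\ge s_\infty$, then there is uniqueness for every $\beta>0$.

\noindent ii. If $s<s_\infty$, then there is a phase transition for all sufficiently large $\beta$.

\noindent Furthermore, $s_c(\beta)\le m^*(\beta)s_\infty$ and $\lim_{\beta\to\infty}s_c(\beta)=s_\infty$.
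\end{theorem}

In the plane, for the norm used in \cite{BCCP}, the variational problem \eqref{sc} can be solved.
For $d=2$ one has $\sinh2\beta_c=1$ and $m^*=(1-\sinh^{-4}2\beta)^{1/8}$ \cite{Y}. Also,
$\tau(n)=\max_{p\in W_\beta}p\cdot n$, where
$$
W_\beta=\{p\in\R^2:\cosh p_1+\cosh p_2\le\cosh2\beta\,\coth2\beta\}
$$
is the Wulff shape \cite{RW, ABSZ, PV}.

\begin{theorem}\label{plane}
Let $d=2$ and $\|x\|=|x_1|+|x_2|$. Then
$$
s_c(\beta)=\frac{\lambda}{2\beta\,(1-\sinh^{-4}2\beta)^{1/8}},
$$
where $\lambda$ is the unique positive solution of
\begin{equation}\label{lambda}
\int_{W_\beta}\exp\Big(\frac{|p_1|+|p_2|}\lambda\Big)dp=4\lambda^2.
\end{equation}
Consequently, $s_\infty=1/\log2$, and for some $C>0$,
$$
s_c(\beta)\sim C(\beta-\beta_c)^{7/8},\ \text{as}\ \beta\downarrow\beta_c.
$$
\end{theorem}

\noindent{\bf Remark.} Thus in the plane, for every $s>0$, the field $H_s$ destroys the phase transition on an interval of
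values of $\beta$ above $\beta_c$. By Theorem \ref{amplitude}, no field which is $o(1/\|x\|)$ does so.
\medskip

The proof of Theorem \ref{criterion} uses the surface order large deviation principle for the zero-field model.
That principle describes the macroscopic profile in a single box in a field of order $1/N$. Finite volume problems of this
kind were studied by Schonmann and Shlosman \cite{SS}, for a constant field in the plane.
Our task is to pass from such information to the Gibbs measures themselves.
For part (i), we carry the minus phase inward through dyadic scales. An excess magnetization $\delta$ at scale $2N$ can raise
probabilities at scale $N$ by a factor $\exp(C\delta N^{d-1})$, but reproducing the excess at scale $N$ costs
$\exp(-c\,\delta^{\frac{d-1}d}N^{d-1})$. For small $\delta$ the cost wins, and the errors are summable over the scales.
For part (ii), a reflection inequality shows that if a plus droplet forms anywhere, then the magnetization near the origin is
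close to $m^*$. A duplicate variable inequality turns this into uniqueness.

Section 2 contains the large deviation principle and the other tools. Theorems \ref{criterion}--\ref{plane} are then proved
in sections 3--6.

We will use the following notation.
Expectations under $\mu^\omega_{N,h}$ and $\mu_h^\pm$ are denoted by $\langle\cdot\rangle^\omega_{N,h}$ and
$\langle\cdot\rangle^\pm_h$. Let
$$
u_{N,h}(x)=\langle\sigma_x\rangle^+_{N,h}-\langle\sigma_x\rangle^-_{N,h},\qquad
u_h(x)=\langle\sigma_x\rangle^+_h-\langle\sigma_x\rangle^-_h,
$$
and let
$$
S_N=N^{-d}\sum_{x\in\Lambda_N}(\sigma_x+m^*).
$$
By \emph{comparison} we mean the following consequences of the FKG inequality: Ising measures are stochastically increasing in the
field and in the boundary condition, $\mu^-_{N,h}$ is increasing in $N$, and $\mu^+_{N,h}$ is decreasing in $N$.
In particular, $u_{N,h}\downarrow u_h\ge0$.

Let $Q=[-1,1]^d$ and $\bar N=N+\frac12$. For $y\in Q$, define
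$$
\rho_N(y)=\frac{\sigma(\bar Ny)+m^*}{2m^*},\qquad h^{(N)}(y)=2\beta m^*\bar N\,h(\bar Ny).
$$
Set $\Per(E)=\infty$ if $E$ does not have finite perimeter. For $f\in L^1(Q)$ and measurable $E\subset Q$, let
$$
G_f(E)=\int_Ef-\Per(E),\qquad\Psi(f)=\sup_{E\subset Q}G_f(E).
$$
The empty set is allowed here, so $\Psi\ge0$. Clearly $|\Psi(f)-\Psi(g)|\le\int_Q|f-g|$.

\section{Auxiliary Results}

We first record two known facts, and then prove five propositions. The first fact is that the anisotropic perimeter $\Per$ has
the following standard properties (see \cite{M} for background). For $r>0$ and some $w>0$,
\begin{equation}\label{iso}
\Per(rE)=r^{d-1}\Per(E),\qquad\Per(E)\ge w|E|^{\frac{d-1}d},
\end{equation}
and
\begin{equation}\label{submod}
\Per(E\cup F)+\Per(E\cap F)\le\Per(E)+\Per(F),\qquad\Per(E\cap rQ)\le\Per(E).
\end{equation}

The second is the large deviation principle behind the Wulff construction.
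Let $\mathcal{X}=\{\rho\in L^\infty(Q):|\rho|\le1/m^*\}$, with the weak$^*$ topology. This is a compact metrizable space,
and $\rho_N\in\mathcal{X}$.

\begin{theoremA}
Let $d\ge2$ and $\beta>\beta_c$. Under $\mu^-_{N,0}$, the sequence $\rho_N$ satisfies the large deviation principle in
$\mathcal{X}$ with speed $N^{d-1}$ and with the lower semicontinuous rate function $I$ given by
$I(1_E)=\Per(E)$ for $E\subset Q$, and $I(\rho)=\infty$ if $\rho$ is not an indicator function.
\end{theoremA}

Note that $\Per(E)$ includes the part of the boundary of $E$ lying on $\partial Q$.
For $d\ge3$, Theorem A is due to Cerf and Pisztora \cite{CP}; see also Bodineau \cite{B99}.
For treatments which include $d=2$, see \cite{BIV, W}. (There the bounds are given for block averages of $\sigma$ in the
$L^1$-topology, which is stronger.) These papers assume slab percolation and the equality of the free and wired random cluster
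measures. Both assumptions hold for all $\beta>\beta_c$; this is classical for $d=2$, and was proved in \cite{B05, B06} for $d\ge3$.

Part (i) of the first proposition is an instance of Lebowitz's duplicate variable inequalities \cite{L}, and the other two
parts are standard. We include the proofs for completeness.

\begin{proposition}\label{field}
\noindent i. If $0\le h\le h'$ on $\Lambda_N$, then $u_{N,h'}\le u_{N,h}$.

\noindent ii. There is uniqueness for $h$ if and only if $u_h(z)=0$ for some $z\in\Z^d$.
In particular, if $0\le h\le h'$ and there is uniqueness for $h$, then there is uniqueness for $h'$.

\noindent iii. Uniqueness is not affected by changing the field at finitely many sites.
\end{proposition}

\begin{proof}
(i) Let $\sigma$ and $\sigma'$ be independent, with the laws $\mu^+_{N,h}$ and $\mu^-_{N,h}$, and let
$t=\frac12(\sigma+\sigma')$ and $q=\frac12(\sigma-\sigma')$. For $x,y\in\Lambda_N$,
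$$
\frac{\partial u_{N,h}(x)}{\partial h(y)}=\beta\big(\mathrm{Cov}(\sigma_x,\sigma_y)-\mathrm{Cov}(\sigma'_x,\sigma'_y)\big)
=4\beta\,\mathrm{Cov}(q_x,t_y).
$$
So it suffices to show that $\mathrm{Cov}(q_x,t_y)\le0$ when $h\ge0$.
Let $b(x)$ be the number of neighbors of $x$ outside $\Lambda_N$. The joint weight of $(\sigma,\sigma')$ is
$$
\exp\Big(2\beta\Big[\sum_{x\sim y}(q_xq_y+t_xt_y)+\sum_xb(x)q_x+\sum_xh(x)t_x\Big]\Big),
$$
with all sums inside $\Lambda_N$. Let $D=\{x\in\Lambda_N:q_x\ne0\}$. Given $D$, the restrictions of $q$ to $D$ and of $t$ to
$\Lambda_N\setminus D$ are independent Ising models at inverse temperature $2\beta$, with free boundary conditions and with the
nonnegative fields $b$ and $h$. Writing $Z_b$ and $Z_h$ for their partition functions, the law of $D$ is proportional to
$Z_b(D)Z_h(\Lambda_N\setminus D)$.

For $z\notin D$, the ratio $Z_b(D\cup\{z\})/Z_b(D)$ is the expectation, in the model on $D$, of
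$2\cosh\big(2\beta(b(z)+\sum_{y\in D,\,y\sim z}q_y)\big)$. Expanding in a power series and using the GKS inequalities, we see
that this ratio is nondecreasing in $D$. Thus $\log Z_b(D)$ is supermodular, and in the same way so is
$\log Z_h(\Lambda_N\setminus D)$. Hence the law of $D$ satisfies the FKG lattice condition.
By GKS again, the conditional expectation of $q_x$ given $D$ is nondecreasing in $D$, and that of $t_y$ is nonincreasing in $D$.
Conditional independence and the FKG inequality give $\mathrm{Cov}(q_x,t_y)\le0$.

(ii) Take a coupling $\sigma'\le\sigma$ of $\mu^-_h$ and $\mu^+_h$. Then $u_h(z)=0$ if and only if $\sigma_z=\sigma'_z$ a.s.
By the DLR equations,
$$
\langle\sigma_z\rangle^\pm_h=\Big\langle\tanh\Big(\beta h(z)+\beta\sum_{y\sim z}\sigma_y\Big)\Big\rangle^\pm_h.
$$
Since $\tanh$ is strictly increasing, $u_h(z)=0$ forces $\sigma_y=\sigma'_y$ a.s. for all $y\sim z$. By induction,
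$\sigma=\sigma'$ a.s. The converse is clear, and the last assertion now follows from (i).

(iii) If $h'-h$ has finite support, then multiplying by $\exp(\beta\sum_x(h'(x)-h(x))\sigma_x)$ and normalizing is a bijection
from the Gibbs measures for $h$ onto those for $h'$.
\end{proof}

The next proposition is a reflection inequality in the spirit of Messager and Miracle-Sol\'e \cite{MM}.

\begin{proposition}\label{reflect}
If $h$ is monotone, then $\max_{x\in\Lambda_N}\langle\sigma_x\rangle^-_{N,h}$ is attained at a point of $\{0,1\}^d$.
\end{proposition}

\begin{proof}
The magnetization is an even function of each coordinate. Thus it suffices to show that
$\langle\sigma_x\rangle^-_{N,h}\ge\langle\sigma_{x+2e_i}\rangle^-_{N,h}$ when $x_i\ge0$ and $x+2e_i\in\Lambda_N$.
Let $k=x_i+1$, and let $R$ be the reflection in the hyperplane $\{y_i=k\}$. Let
$U=\{y\in\Lambda_N:y_i>k\}$ and $U'=\{y\in\Lambda_N:y_i<k\}$.
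For $y\in U$ we have $|2k-y_i|\le y_i$; therefore $Ry\in U'$ and $h(Ry)\ge h(y)$.

Condition on the spins in the hyperplane. The spins in $U$ and in $U'$ then form two independent Ising models.
In the one on $U'$, fix the spins in $U'\setminus RU$ to be $-1$, and lower the field on $RU$ to $h\circ R$.
By comparison, this can only lower the expectation of $\sigma_x$. The resulting model is the mirror image of the one on $U$,
and $Rx=x+2e_i$. Averaging over the conditioning gives the inequality.
\end{proof}

\begin{proposition}\label{tilt}
Let $N_k\to\infty$, and let $h_k$ be fields such that $h_k^{(N_k)}\to f$ in $L^1(Q)$.
Then for every closed set $\mathcal{C}\subset\mathcal{X}$,
$$
\limsup_{k\to\infty}N_k^{1-d}\log\mu^-_{N_k,h_k}(\rho_{N_k}\in\mathcal{C})\le\sup_{E:\,1_E\in\mathcal{C}}G_f(E)-\Psi(f).
$$
The supremum is attained unless it equals $-\infty$. In particular, $G_f$ has a maximizer.
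\end{proposition}

\begin{proof}
For any field $h$,
$$
\beta\sum_{x\in\Lambda_N}h(x)(\sigma_x+m^*)=\bar N^{d-1}\int_Qh^{(N)}\rho_N,
$$
and the density of $\mu^-_{N,h}$ with respect to $\mu^-_{N,0}$ is proportional to the exponential of this quantity.
Since $|\rho_N|\le1/m^*$, replacing $h_k^{(N_k)}$ by $f$ changes the exponent by $o(N_k^{d-1})$, uniformly in $\sigma$.
The map $\rho\mapsto\int_Qf\rho$ is bounded and continuous on $\mathcal{X}$, so the inequality follows from Theorem A and
Varadhan's lemma. The supremum is attained because $\int_Qf\rho-I(\rho)$ is upper semicontinuous and $\mathcal{C}$ is compact.
\end{proof}

\begin{proposition}\label{limits}
Let $h$ be admissible. Then the sequence $h^{(N)}$ is relatively compact in $L^1(Q)$, and the following hold.

\noindent i. If $\Theta(h)<1$, then every limit point $f$ satisfies
$$
G_f(E)\le-(1-\Theta(h))\,w\,|E|^{\frac{d-1}d},\ \text{for all}\ E\subset Q.
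$$

\noindent ii. If $\Theta(h)>1$, then some limit point $f$ satisfies $\Psi(f)>0$.
\end{proposition}

\begin{proof}
Choose $C>0$ so that $2\beta m^*h(x)\le C/\|x\|_\infty$ on $\R^d$. Then $0\le h^{(N)}(y)\le C/\|y\|_\infty$, and this bound is
integrable on $Q$ because $d\ge2$. Hence $h^{(N)}\wedge M\to h^{(N)}$ in $L^1(Q)$ as $M\to\infty$, uniformly in $N$.
By monotonicity, $h^{(N)}\wedge M$ has variation at most $2M$ on each line parallel to an axis. So for fixed $M$ these functions
are bounded in $BV(Q)$, and thus are relatively compact in $L^1(Q)$. This proves the first assertion.

By scaling,
\begin{equation}\label{scaling}
\int_Eh^{(N)}=\bar N^{1-d}\,2\beta m^*\int_{\bar NE}h,\qquad\Per(E)=\bar N^{1-d}\,\Per(\bar NE).
\end{equation}
If $|E|>0$, then $|\bar NE|\to\infty$. Thus $\int_Ef\le\Theta(h)\Per(E)$ for every limit point $f$ and every $E\subset Q$ of
finite perimeter, and (i) follows from \eqref{iso}.

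For (ii), take $\theta>1$ and bounded sets $E_k$ with $v_k=|E_k|\to\infty$ and $2\beta m^*\int_{E_k}h\ge\theta\Per(E_k)$. Let
$$
K=\frac{2C}{(\theta-1)w},\qquad N_k=\lceil Kv_k^{1/d}\rceil,\qquad F_k=E_k\cap\bar N_kQ.
$$
Off $\bar N_kQ$ we have $2\beta m^*h\le C/N_k$. Therefore, by \eqref{iso} and \eqref{submod},
$$
2\beta m^*\int_{F_k}h-\Per(F_k)\ge(\theta-1)\Per(E_k)-\frac{Cv_k}{N_k}\ge\frac12(\theta-1)w\,v_k^{\frac{d-1}d}.
$$
By \eqref{scaling}, $\liminf_k\Psi(h^{(N_k)})\ge\frac12(\theta-1)wK^{1-d}$. Since $\Psi$ is continuous, any limit point $f$ of
$h^{(N_k)}$ satisfies $\Psi(f)>0$.
\end{proof}

The last proposition links two consecutive scales, uniformly in the size of the ambient box. The choice of a shell containing few
defects is a form of the minimal section argument used in the Wulff construction \cite{B99, BIV}.
Let $\kappa=2^{d+2}\beta$, and for $\delta>0$ define
$$
\Gamma_N(h,\delta)=\mu^-_{2N,0}(S_{2N}\le-\delta)+2N\Big(e^{\kappa\delta N^{d-1}}\mu^-_{2N,h}(S_N\ge\delta)\Big)^{\frac12}.
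$$
By comparison, this is a nondecreasing function of the restriction of $h$ to $\Lambda_{2N}$.

\begin{proposition}\label{step}
For $h\ge0$, $\delta>0$ and $L\ge2N$,
$$
\mu^-_{L,h}(S_N\ge\delta,\ S_{2N}<\delta)\le\Gamma_N(h,\delta).
$$
\end{proposition}

\begin{proof}
For each of the $N$ integers $r\in[N,2N)$, let $\phi_r(\omega)=\mu^\omega_{r,h}(S_N\ge\delta)$. This depends only on the values
of $\omega$ in the shell $\Lambda_{r+1}\setminus\Lambda_r$. A site of the shell has at most one neighbor in $\Lambda_r$. Thus
\begin{equation}\label{lip}
\phi_r(\omega)\le e^{4\beta k}\phi_r(\omega'),\ \text{if $\omega$ and $\omega'$ differ at $k$ sites of the shell.}
\end{equation}
Let $\epsilon>0$, and let $B$ be the event that $\phi_r>\epsilon$ for all $r\in[N,2N)$.
Conditioning on the spins off $\Lambda_r$ gives $\mu^-_{L,h}(S_N\ge\delta,\ \phi_r\le\epsilon)\le\epsilon$. Hence
\begin{equation}\label{offB}
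\mu^-_{L,h}\big(\{S_N\ge\delta\}\setminus B\big)\le N\epsilon.
\end{equation}

By comparison, there is a coupling $\zeta\le\sigma$ in which $\zeta$ has the law $\mu^-_{2N,h}$ and $\sigma$ has the law
$\mu^-_{L,h}$. Suppose that $\sigma\in B$, $S_{2N}(\sigma)<\delta$ and $S_{2N}(\zeta)>-\delta$.
The number of sites of $\Lambda_{2N}$ at which $\sigma$ and $\zeta$ differ is
$$
\frac12(2N)^d\big(S_{2N}(\sigma)-S_{2N}(\zeta)\big)<\delta(2N)^d.
$$
So one of the $N$ shells contains at most $2^d\delta N^{d-1}$ of these sites. For the corresponding $r$, \eqref{lip} gives
$\phi_r(\zeta)>\epsilon e^{-\kappa\delta N^{d-1}}$.
For each fixed $r$, the expectation of $\phi_r(\zeta)$ is $\mu^-_{2N,h}(S_N\ge\delta)$. Thus, by Markov's inequality and a union bound,
\begin{equation}\label{onB}
\begin{aligned}
&\mu^-_{L,h}\big(B\cap\{S_{2N}<\delta\}\big)\le\\
&\mu^-_{2N,h}(S_{2N}\le-\delta)+\frac N\epsilon\,e^{\kappa\delta N^{d-1}}\mu^-_{2N,h}(S_N\ge\delta).
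\end{aligned}
\end{equation}
Since $h\ge0$, the first term on the right hand side is at most $\mu^-_{2N,0}(S_{2N}\le-\delta)$.
Now add \eqref{offB} and \eqref{onB}, and take the infimum over $\epsilon$.
\end{proof}

\section{Proof of Theorem \ref{criterion}}

\noindent{\it Proof of (i).}
We first estimate the probabilities appearing in $\Gamma_N(h,\delta)$. Uniformly in $\sigma$, as $N\to\infty$,
\begin{equation}\label{Srho}
S_N=2m^*\int_Q\rho_N+o(1),\qquad S_N=2^{d+1}m^*\int_{\frac12Q}\rho_{2N}+o(1).
\end{equation}
Fix $\delta>0$, and recall that $m^*\le1$. For large $N$, the event $\{S_{2N}\le-\delta\}$ implies that $\rho_{2N}$ lies in the
closed set $\{\rho:\int_Q\rho\le-\frac\delta4\}$, which contains no indicator function. By Theorem A,
\begin{equation}\label{superexp}
\lim_{N\to\infty}N^{1-d}\log\mu^-_{2N,0}(S_{2N}\le-\delta)=-\infty.
\end{equation}

Similarly, for large $N$, the event $\{S_N\ge\delta\}$ implies that $\rho_{2N}$ lies in
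$\mathcal{C}=\{\rho:\int_{\frac12Q}\rho\ge2^{-d-2}\delta\}$. If $1_E\in\mathcal{C}$, then $|E|\ge2^{-d-2}\delta$.
Every subsequence of $h^{(2N)}$ has a further subsequence converging in $L^1(Q)$, along which we may apply
Proposition \ref{tilt}. Using Proposition \ref{limits}-i and the fact that $\Psi\ge0$, we obtain
\begin{equation}\label{cost}
\limsup_{N\to\infty}N^{1-d}\log\mu^-_{2N,h}(S_N\ge\delta)\le-a\,\delta^{\frac{d-1}d},
\end{equation}
where $a=2^{-d-2}(1-\Theta(h))w>0$ does not depend on $\delta$.
The same argument, with the first formula in \eqref{Srho} and the set $\{\rho:\int_Q\rho\ge\frac\delta4\}$, gives
\begin{equation}\label{start}
\lim_{L\to\infty}\mu^-_{L,h}(S_L\ge\delta)=0.
\end{equation}

Now let $\delta<(a/\kappa)^d$, so that $\kappa\delta<a\delta^{\frac{d-1}d}$. By \eqref{superexp} and \eqref{cost},
there is a $c=c(h,\delta)>0$ such that
\begin{equation}\label{Gamma}
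\Gamma_N(h,\delta)\le e^{-cN^{d-1}},\ \text{for sufficiently large}\ N.
\end{equation}
Let $L=2^kN$. If $S_N\ge\delta$, then either $S_L\ge\delta$, or there is a $j\in\{0,\ldots,k-1\}$ such that
$S_{2^jN}\ge\delta>S_{2^{j+1}N}$. By Proposition \ref{step},
$$
\mu^-_{L,h}(S_N\ge\delta)\le\mu^-_{L,h}(S_L\ge\delta)+\sum_{j=0}^{k-1}\Gamma_{2^jN}(h,\delta).
$$
Letting $k\to\infty$, and using \eqref{start} and \eqref{Gamma}, we conclude that
$$
\mu_h^-(S_N\ge\delta)\le\sum_{j=0}^\infty e^{-c(2^jN)^{d-1}},\ \text{for sufficiently large}\ N.
$$
The right hand side is summable in $N$, and $\delta$ can be taken arbitrarily small. By the Borel-Cantelli lemma,
$\limsup_NS_N\le0$, $\mu_h^-$-a.s.

On the other hand, $\mu_h^\pm$ dominates $\mu_0^\pm$, and $\mu_0^\pm$ is ergodic. Thus $\liminf_NS_N\ge0$, $\mu_h^-$-a.s., which
completes the proof of \eqref{minusphase}. For the same reason, for any field $h\ge0$,
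\begin{equation}\label{plusphase}
\liminf_{N\to\infty}S_N\ge2^{d+1}m^*,\ \ \mu_h^+\text{-a.s.}
\end{equation}
Hence $\mu_h^-\ne\mu_h^+$.
\medskip

\noindent{\it Proof of (ii).}
By Proposition \ref{limits}-ii, there is a sequence $N_k\to\infty$ such that $h^{(N_k)}\to f$ in $L^1(Q)$ and $\Psi(f)>0$.
By the continuity of $\Psi$, we can choose $M<\infty$ and $t\in(0,1)$ so that $g=f\wedge M$ satisfies $\Psi(tg)>0$. Let
$$
h_k=h\wedge\frac M{2\beta m^*\bar N_k}.
$$
The fields $h_k$ are monotone, they converge to 0 uniformly, and $h_k^{(N_k)}\to g$ in $L^1(Q)$.

We first show that all the maximizers of $G_g$ contain a common set of positive measure.
Let $E$ be a maximizer of $G_{tg}$, and let $E_0=E\cap\{g>0\}$. Since $G_{tg}(E)>0$, we have $|E_0|>0$.
Let $F$ be any maximizer of $G_g$. By \eqref{submod},
$$
G_g(F\cup E)+G_{tg}(F\cap E)\ge G_g(F)+G_{tg}(E)+(1-t)\int_{E\setminus F}g.
$$
The left hand side is at most $G_g(F)+G_{tg}(E)$, and $g\ge0$. Thus $|E_0\setminus F|=0$.

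It follows that for $\epsilon>0$, the closed set $\{\rho:\int_{E_0}\rho\le(1-\epsilon)|E_0|\}$ does not contain the indicator
function of any maximizer of $G_g$. Since the supremum in Proposition \ref{tilt} is attained or equals $-\infty$, the
$\mu^-_{N_k,h_k}$-probability that $\rho_{N_k}$ lies in this set tends to 0. As $\rho_{N_k}$ is bounded and $\epsilon$ is arbitrary,
$$
\liminf_{k\to\infty}\frac1{|E_0|}\int_{E_0}\langle\rho_{N_k}(y)\rangle^-_{N_k,h_k}\,dy\ge1.
$$
Therefore $\liminf_k\max_{x\in\Lambda_{N_k}}\langle\sigma_x\rangle^-_{N_k,h_k}\ge m^*$. By Proposition \ref{reflect}, after
passing to a subsequence, there is a fixed $z\in\{0,1\}^d$ such that
\begin{equation}\label{lower}
\liminf_{k\to\infty}\langle\sigma_z\rangle^-_{N_k,h_k}\ge m^*.
\end{equation}

For fixed $L$ and large $k$, comparison gives $\langle\sigma_z\rangle^+_{N_k,h_k}\le\langle\sigma_z\rangle^+_{L,h_k}$, and the
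right hand side converges to $\langle\sigma_z\rangle^+_{L,0}$ as $k\to\infty$. Letting $L\to\infty$, we obtain
\begin{equation}\label{upper}
\limsup_{k\to\infty}\langle\sigma_z\rangle^+_{N_k,h_k}\le m^*.
\end{equation}
By \eqref{lower} and \eqref{upper}, $u_{N_k,h_k}(z)\to0$. Since $0\le h_k\le h$, Proposition \ref{field}-i gives
$$
0\le u_h(z)\le u_{N_k,h}(z)\le u_{N_k,h_k}(z).
$$
Thus $u_h(z)=0$, and there is uniqueness by Proposition \ref{field}-ii.
\hfill$\square$
\medskip

We now justify the remark following Theorem \ref{criterion}. The norm $\|x\|$ is nondecreasing in each $|x_i|$, so the field
$h(x)=\varphi(\|x\|)$ is monotone. Suppose that it is not admissible, and let $s>0$. There are radii $r_k\to\infty$ with
$\varphi(r_k)\ge s/r_k$. For large $k$, the admissible field $h\wedge H_s$ is at least $s/r_k$ at all the lattice points of the
ball $\{\|x\|\le r_k\}$. Using these balls as test sets gives $\Theta(h\wedge H_s)\ge cs$, with $c>0$ independent of $s$.
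Hence $\Theta(h)=\infty$. For large $s$ there is uniqueness for $h\wedge H_s$, and by Proposition \ref{field}-ii there is
uniqueness for $h$.

\section{Proof of Theorem \ref{amplitude}}

Among sets of a given measure, $\int_E\|x\|^{-1}dx$ is largest for a ball centered at 0. Thus
$\int_E\|x\|^{-1}dx\le C|E|^{\frac{d-1}d}$, and $s_c>0$ by \eqref{iso}. Clearly $s_c<\infty$.

The field $H_s$ is admissible. Given $\epsilon>0$, its extension to $\R^d$ lies between $(1-\epsilon)s/\|x\|$ and
$(1+\epsilon)s/\|x\|$ off a fixed ball. This ball makes a bounded contribution to $\int_EH_s$ and to $\int_E\|x\|^{-1}dx$,
while $\Per(E)\ge wv^{\frac{d-1}d}$ if $|E|\ge v$. Also, the quotient in \eqref{sc} is invariant under dilations, so its infimum
is unchanged by the restriction $|E|\ge v$. It follows that
\begin{equation}\label{ThetaHs}
\Theta(H_s)=s/s_c.
\end{equation}

\noindent{\it Proof of (i).}
By Proposition \ref{field}-iii, we may assume that $|h|\le H_s$, for some $s<s_c$.
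Then $\mu_h^-$ is dominated by $\mu^-_{H_s}$. Also, $\mu_h^+$ dominates $\mu^+_{-H_s}$, which is the image of $\mu^-_{H_s}$ under
$\sigma\mapsto-\sigma$. By \eqref{ThetaHs} and \eqref{minusphase}, the average spin in $\Lambda_N$ has upper limit at most $-m^*$
under $\mu_h^-$, and lower limit at least $m^*$ under $\mu_h^+$. Thus $\mu_h^-\ne\mu_h^+$.
\medskip

\noindent{\it Proof of (ii).}
We may assume in the same way that $h\ge H_s$, for some $s>s_c$. There is uniqueness for $H_s$ by \eqref{ThetaHs} and
Theorem \ref{criterion}, and hence for $h$ by Proposition \ref{field}-ii.
\medskip

\noindent{\it Proof of (iii).}
Let $s_j$ decrease strictly to $s_c$. By (ii), we can choose $N_1<N_2<\cdots$ so that $u_{N_j,H_{s_j}}(0)\le1/j$.
Let $h=H_{s_1}$ on $\Lambda_{N_1}$, and let $h=H_{s_j}$ on $\Lambda_{N_j}\setminus\Lambda_{N_{j-1}}$ for $j\ge2$.
Then $\|x\|h(x)\to s_c$, and $h\ge H_{s_j}$ on $\Lambda_{N_j}$. By Proposition \ref{field}, $u_h(0)\le u_{N_j,h}(0)\le1/j$ for all $j$,
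and there is uniqueness.

Now let $s_j>0$ increase strictly to $s_c$. By \eqref{start} and \eqref{Gamma}, applied to the fields $H_{s_j}$, we can choose
$m^*\ge\delta_1\ge\delta_2\ge\cdots>0$, and then integers $n_1<n_2<\cdots$, so that
$$
\sum_{n\ge n_j}\Gamma_{2^n}(H_{s_j},\delta_j)\le2^{-j},\qquad
\sup_{L\ge2^{n_j}}\mu^-_{L,H_{s_j}}(S_L\ge\delta_j)\le2^{-j}.
$$
Let $N_j=2^{n_{j+1}}$, and define $h$ from $s_j$ and $N_j$ as in the previous paragraph. Again $\|x\|h(x)\to s_c$, but now
$h\le H_{s_j}$ on $\Lambda_{N_j}$.
For $n_j\le n<n_{j+1}$, let $A_n=\{S_{2^n}\ge\delta_j\}$. For such $n$ we have $2^{n+1}\le N_j$, and off $A_{n+1}$ we have
$S_{2^{n+1}}<\delta_j$. Therefore, by comparison and Proposition \ref{step},
$$
\mu^-_{2^n,h}(A_n)\le2^{-j},\qquad
\mu^-_{L,h}(A_n\setminus A_{n+1})\le\Gamma_{2^n}(H_{s_j},\delta_j),\ \text{for}\ L\ge2^{n+1}.
$$
Thus, for $k>n_j$,
$$
\mu^-_{2^k,h}(A_{n_j})\le\mu^-_{2^k,h}(A_k)+\sum_{n=n_j}^{k-1}\mu^-_{2^k,h}(A_n\setminus A_{n+1})\le\mu^-_{2^k,h}(A_k)+2^{1-j}.
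$$
Letting $k\to\infty$ gives $\mu_h^-(A_{n_j})\le2^{1-j}$. By \eqref{plusphase}, $\mu_h^+(A_{n_j})\to1$ as $j\to\infty$.
So there is a phase transition.
\hfill$\square$

\section{Proof of Theorem \ref{alltemp}}

\noindent{\it Proof of (i).}
Bricmont, Lebowitz and Pfister \cite{BLP} proved that $\tau(e_1)\le2\beta(m^*)^2$.
Since $\tau$ is a norm with the symmetries of the lattice,
$$
\tau(n)\le\tau(e_1)\|n\|_1\le2\beta(m^*)^2\|n\|_1.
$$
Substituting this in \eqref{sc} gives $s_c(\beta)\le m^*s_\infty$. In particular $s_\infty>0$. Since $m^*<1$, every
$s\ge s_\infty$ satisfies $s>s_c(\beta)$, and uniqueness for $\beta>\beta_c$ follows from Theorem \ref{amplitude}.
For $\beta\le\beta_c$ there is uniqueness in zero field, and we apply Proposition \ref{field}, whose proof is valid for all $\beta$.
\medskip

\noindent{\it Proof of (ii).}
We use the Peierls argument as in \cite{BCCP}, keeping the exact constant. Choose $\theta\in(s/s_\infty,1)$.
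Let $h$ be obtained by setting $H_s$ equal to zero on a cube so large that $h(x)\le\theta s_\infty/\|x\|$ on all of $\R^d$.
For a finite set $\Delta\subset\Z^d$, let $|\partial\Delta|$ be the number of edges leaving $\Delta$.
Applying \eqref{sinfty} to the union of the unit cubes centered at the points of $\Delta$, we obtain
$$
\sum_{x\in\Delta}h(x)\le\theta\,|\partial\Delta|.
$$
Consider $\mu^-_{N,h}$. If $\sigma_0=1$, let $\Delta$ be the union of the plus cluster of the origin and the finite components of
its complement. Each edge leaving $\Delta$ joins a plus spin to a minus spin. So flipping all the spins in $\Delta$ multiplies the
weight of the configuration by at least $\exp(2\beta(1-\theta)|\partial\Delta|)$, and for fixed $\Delta$ this map is injective.
As is well known, there are at most $C_d^k$ connected sets $\Delta\ni0$ with connected complement and $|\partial\Delta|=k$. Thus
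$$
\mu_h^-(\sigma_0=1)\le\sum_{k\ge1}C_d^ke^{-2\beta(1-\theta)k}<\frac12,\ \text{for sufficiently large}\ \beta.
$$
Since $\mu_h^+(\sigma_0=1)\ge\frac12$, there is a phase transition for $h$, and by Proposition \ref{field}-iii also for $H_s$.

Finally, (ii) and Theorem \ref{amplitude}-ii show that $\liminf_{\beta\to\infty}s_c(\beta)\ge s$ for all $s<s_\infty$.
Together with $s_c(\beta)\le s_\infty$, this gives $\lim_{\beta\to\infty}s_c(\beta)=s_\infty$.
\hfill$\square$

\section{Proof of Theorem \ref{plane}}

With $V=\lambda^{-1}W_\beta$, equation \eqref{lambda} reads
\begin{equation}\label{Veq}
\int_Ve^{\|p\|}dp=4.
\end{equation}
The left hand side is continuous in $\lambda$ and decreases strictly from $\infty$ to 0, so there is a unique solution.
We must show that the infimum in \eqref{sc} equals $\lambda$. Following the usual calibration method for isoperimetric problems,
we will construct a vector field with values in $V$ whose divergence is $1/\|y\|$.

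The set $V$ is strictly convex, has a smooth boundary, and is symmetric in the axes and the diagonals.
Let $p(t)$, $0\le t\le1$, be a regular parametrization of the arc of $\partial V$ in the first quadrant, from $(a,0)$ to $(0,a)$.
Then $p_1'<0$ on $(0,1]$ and $p_2'>0$ on $[0,1)$. Define
$$
\ell(t)=e^{p_1(t)+p_2(t)},\qquad x(t)=(e^a,0)+\int_0^t\ell(v)p'(v)dv.
$$
Since $(x_1+x_2)'=\ell'$ and $x_1(0)+x_2(0)=\ell(0)$, we have $x_1+x_2=\ell$.
By \eqref{Veq} and Green's theorem,
$$
1=\int_{V\cap[0,\infty)^2}e^{p_1+p_2}dp=\int_0^1\ell(t)p_2'(t)dt-\int_0^ae^vdv=x_2(1)-(e^a-1).
$$
Thus $x(1)=(0,e^a)$. So $x_1$ decreases from $e^a$ to 0, while $x_2$ increases from 0 to $e^a$. Consequently,
\begin{equation}\label{curve}
x'=\|x\|\,p',\qquad x_1x_2'-x_2x_1'>0.
\end{equation}
Reflecting both arcs in the axes, we obtain a closed $C^1$ curve $x(\cdot)$, parametrized together with $\partial V$, which winds
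once around the origin and satisfies \eqref{curve} everywhere.
By the second part of \eqref{curve}, the map $(r,t)\mapsto rx(t)$, $r>0$, is a $C^1$ diffeomorphism onto $\R^2\setminus\{0\}$.

Define $\xi:\R^2\setminus\{0\}\to\partial V$ by $\xi(rx(t))=p(t)$. Differentiating in $r$ and in $t$, and using \eqref{curve},
we find that at the point $y=rx(t)$,
$$
D\xi(y)\,x(t)=0,\qquad D\xi(y)\,x'(t)=\frac{p'(t)}r=\frac{x'(t)}{\|y\|}.
$$
The vectors $x(t)$ and $x'(t)$ form a basis, so $\operatorname{div}\xi(y)=1/\|y\|$.
Since $\xi$ is bounded, cutting it off smoothly within distance $\epsilon$ of the origin changes its divergence by $O(\epsilon)$
in $L^1$. Hence the Gauss-Green formula applies to every bounded set $E$ of finite perimeter. As $\lambda\xi\in W_\beta$, it gives
$$
\lambda\int_E\frac{dy}{\|y\|}=\int_{\partial^*E}\lambda\xi\cdot n\,d\mathcal{H}^1\le\int_{\partial^*E}\tau(n)\,d\mathcal{H}^1=\Per(E).
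$$
Now let $E$ be the region enclosed by the curve $x(\cdot)$. By \eqref{curve}, its outer normal $n$ at $x(t)$ is the outer normal
to $V$ at $p(t)$. Thus $\lambda\xi\cdot n=\tau(n)$ on $\partial E$, and equality holds above.
This proves the formula for $s_c(\beta)$.

It remains to derive the asymptotics. By \eqref{Veq}, $\lambda$ is increasing and homogeneous of degree one as a function of the
set $W_\beta$. As $\beta\to\infty$, the set $(2\beta)^{-1}W_\beta$ lies between $(1-o(1))Q$ and $(1+o(1))Q$.
For $V=\lambda^{-1}Q$, equation \eqref{Veq} is $(e^{1/\lambda}-1)^2=1$, whose solution is $1/\log2$.
Since $m^*\to1$, we obtain $s_c(\beta)\to1/\log2$, and so $s_\infty=1/\log2$ by Theorem \ref{alltemp}.

Finally, let $z=\sinh2\beta$. Then $\cosh2\beta\coth2\beta=2+(z-1)^2/z$, and $z-1\sim2\sqrt2\,(\beta-\beta_c)$ as
$\beta\downarrow\beta_c$. Thus $W_\beta$ lies between two disks centered at 0 with radii $(4+o(1))(\beta-\beta_c)$, and
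$\lambda/(\beta-\beta_c)$ converges to a positive constant. Since $m^*\sim(4(z-1))^{1/8}$, we conclude that
$s_c(\beta)\sim C(\beta-\beta_c)^{7/8}$.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{ABEH} Affonso, L., Bissacot, R., Endo, E.O. and Handa, S., \emph{Long-range Ising models: contours, phase transitions and decaying fields}, J. Eur. Math. Soc. \textbf{27} (2025), 1679--1714.

\bibitem{ADS} Aizenman, M., Duminil-Copin, H. and Sidoravicius, V., \emph{Random currents and continuity of Ising model's spontaneous magnetization}, Comm. Math. Phys. \textbf{334} (2015), 719--742.

\bibitem{ABSZ} Avron, J.E., van Beijeren, H., Schulman, L.S. and Zia, R.K.P., \emph{Roughening transition, surface tension and equilibrium droplet shapes in a two-dimensional Ising system}, J. Phys. A \textbf{15} (1982), L81--L86.

\bibitem{BCCP} Bissacot, R., Cassandro, M., Cioletti, L. and Presutti, E., \emph{Phase transitions in ferromagnetic Ising models with spatially dependent magnetic fields}, Comm. Math. Phys. \textbf{337} (2015), 41--53.

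\bibitem{BEEKR} Bissacot, R., Endo, E.O., van Enter, A.C.D., Kimura, B. and Ruszel, W.M., \emph{Contour methods for long-range Ising models: weakening nearest-neighbor interactions and adding decaying fields}, Ann. Henri Poincar\'e \textbf{19} (2018), 2557--2574.

\bibitem{B99} Bodineau, T., \emph{The Wulff construction in three and more dimensions}, Comm. Math. Phys. \textbf{207} (1999), 197--229.

\bibitem{B05} Bodineau, T., \emph{Slab percolation for the Ising model}, Probab. Theory Related Fields \textbf{132} (2005), 83--118.

\bibitem{B06} Bodineau, T., \emph{Translation invariant Gibbs states for the Ising model}, Probab. Theory Related Fields \textbf{135} (2006), 153--168.

\bibitem{BIV} Bodineau, T., Ioffe, D. and Velenik, Y., \emph{Rigorous probabilistic analysis of equilibrium crystal shapes}, J. Math. Phys. \textbf{41} (2000), 1033--1098.

\bibitem{BLP} Bricmont, J., Lebowitz, J.L. and Pfister, C.-E., \emph{On the surface tension of lattice systems}, Ann. New York Acad. Sci. \textbf{337} (1980), 214--223.

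\bibitem{CP} Cerf, R. and Pisztora, \'A., \emph{On the Wulff crystal in the Ising model}, Ann. Probab. \textbf{28} (2000), 947--1017.

\bibitem{CV} Cioletti, L. and Vila, R., \emph{Graphical representations for Ising and Potts models in general external fields}, J. Stat. Phys. \textbf{162} (2016), 81--122.

\bibitem{FV} Friedli, S. and Velenik, Y., \emph{Statistical Mechanics of Lattice Systems}, Cambridge University Press, 2017.

\bibitem{L} Lebowitz, J.L., \emph{GHS and other inequalities}, Comm. Math. Phys. \textbf{35} (1974), 87--92.

\bibitem{LP} Lebowitz, J.L. and Pfister, C.-E., \emph{Surface tension and phase coexistence}, Phys. Rev. Lett. \textbf{46} (1981), 1031--1033.

\bibitem{M} Maggi, F., \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{MM} Messager, A. and Miracle-Sol\'e, S., \emph{Correlation functions and boundary conditions in the Ising ferromagnet}, J. Stat. Phys. \textbf{17} (1977), 245--262.

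\bibitem{MMR} Messager, A., Miracle-Sol\'e, S. and Ruiz, J., \emph{Convexity properties of the surface tension and equilibrium crystals}, J. Stat. Phys. \textbf{67} (1992), 449--470.

\bibitem{PV} Pfister, C.-E. and Velenik, Y., \emph{Interface, surface tension and reentrant pinning transition in the 2D Ising model}, Comm. Math. Phys. \textbf{204} (1999), 269--312.

\bibitem{RW} Rottman, C. and Wortis, M., \emph{Exact equilibrium crystal shapes at nonzero temperature in two dimensions}, Phys. Rev. B \textbf{24} (1981), 6274--6277.

\bibitem{SS} Schonmann, R.H. and Shlosman, S.B., \emph{Constrained variational problem with applications to the Ising model}, J. Stat. Phys. \textbf{83} (1996), 867--905.

\bibitem{W} Wouts, M., \emph{Surface tension in the dilute Ising model. The Wulff construction}, Comm. Math. Phys. \textbf{289} (2009), 157--204.

\bibitem{Y} Yang, C.N., \emph{The spontaneous magnetization of a two-dimensional Ising model}, Phys. Rev. \textbf{85} (1952), 808--816.

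\end{thebibliography}

\end{document}
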